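\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dc}{\partial_{\mathrm c}}
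\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\hra}{\hookrightarrow}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rea}{Re}

\begin{document}

\title[A sharp criterion for global attractors]{A sharp criterion for global attractors of parabolic systems with nonlinear boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic systems, nonlinear boundary conditions, global attractors, gradient estimates, self-similar blow-up.}
\subjclass[2020]{35B41, 35B44, 35K59, 35K61}

\begin{abstract}
For quasilinear parabolic systems in separated divergence form with nonlinear Robin boundary conditions, Meyries proved that an absorbing ball in a H\"older norm yields a global attractor in $W_p^{2-2/p}$. We replace this hypothesis by a necessary and sufficient one: a bound in the sup-norm, together with smallness of the differences of mean values over small balls. The attractor then attracts in every $C^k$-norm. The smallness condition cannot be omitted. In each dimension $n\geq 2$ we construct a smooth, symmetric and positive definite $2\times 2$ diffusion matrix for which a bounded solution blows up in finite time, on every smooth bounded domain and for all reaction terms. The underlying self-similar solution answers a question of Mooney.
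\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the question which a priori bounds force a strongly coupled parabolic system to have a global attractor. With the sum convention, the systems read
\begin{alignat}{3}
u_t-\partial_i(a_{ij}(u)\partial_j u)&=f(u)&\qquad&\text{in }\Omega,&\qquad&t>0,\nonumber\\
a_{ij}(u)\nu_i\partial_j u&=g(u)&&\text{on }\Gamma,&&t>0,\label{sys}\\
u|_{t=0}&=u_0&&\text{in }\Omega.&&\nonumber
\end{alignat}
The unknown $u$ takes values in $\R^N$. The domain $\Omega\subset\R^n$, $n\geq2$, is bounded and smooth, with boundary $\Gamma$ and outer unit normal $\nu$. The coefficients are of the separated form $a_{ij}(u)=a(u)\alpha_{ij}$. The maps $a:\R^N\to\R^{N\times N}$ and $f,g:\R^N\to\R^N$ are smooth, and throughout
\begin{equation}\label{ell}
\left.\begin{array}{c}
(\alpha_{ij})\in\R^{n\times n}\text{ is constant, symmetric and positive definite;}\\
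\text{all eigenvalues of }a(\zeta),\ \zeta\in\R^N,\text{ have positive real part.}
\end{array}\right\}
\end{equation}
We fix $p\in(n+2,\infty)$. Meyries \cite[Theorem 1.1]{Mey12} showed that the maximal solutions $u(\cdot,u_0)$, defined on $[0,t^+(u_0))$, form a compact local semiflow on
$$\calM_p=\big\{u_0\in W_p^{2-2/p}(\Omega,\R^N)\;:\;a_{ij}(u_0)\nu_i\partial_ju_0=g(u_0)\text{ on }\Gamma\big\}.$$
He further proved that there is a global attractor in $\calM_p$ if a ball of some H\"older space is absorbing. For constant $a$, a ball of $W_q^\sigma(\Omega)\cap C(\ol\Omega)$ with $\sigma>0$ and $q>1$ is enough. Since maximum principles and invariant regions only give pointwise bounds, one would like to replace these norms by the sup-norm. We determine what has to be added to a sup-norm bound, and we show that something has to be added.

H\"older bounds also appear in Amann's criterion for global existence \cite{Ama89}, while sup-norm bounds suffice for classes of triangular systems, see \cite{Ama89} and the recent paper \cite{Ber26}. On the torus, Gallagher and Moussa \cite{GM24} obtain a continuation criterion in $H^s$, $s>n/2$, under the eigenvalue condition in \eqref{ell}. Closest to our first theorem is the work of Le, who derives global existence \cite{Le14} and, on planar domains, global attractors \cite{Le16} from smallness of the BMO norm on small balls. His solutions need not be bounded. On the other hand, the energy method of \cite{Le14} requires $a$ to be positive definite, restricts its ellipticity ratio if $n\geq3$, and treats Dirichlet or Neumann conditions. We only assume \eqref{ell}, allow nonlinear boundary conditions, and work with a smaller quantity than the BMO norm.

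To define it, denote by $v_B$ the mean value of $v$ over a ball $B$, and set
$$\osc_r(v)=\sup\big\{|v_B-v_{B'}|\;:\;B'\subset B\subset\Omega\text{ balls of radii $\rho/2$ and $\rho$, where }\rho\leq r\big\}.$$
Note that $|v_B-v_{B'}|\leq2^n|B|^{-1}\int_B|v-v_B|$ and that $\osc_r(v)\leq(2r)^\alpha|v|_{C^\alpha(\ol\Omega)}$ for $\alpha\in(0,1)$. Only the components of $u$ that enter $a$ will have to be controlled in this way. So we fix an orthogonal projection $P$ of $\R^N$ with
$$a(\zeta)=a(P\zeta),\qquad\zeta\in\R^N.$$
One can always take $P=\mathrm{id}$, and $P=0$ in the semilinear case. Finally, we call a closed set $D\subset\R^N$ an \textsl{invariant region} if $\calM_p(D)=\{u_0\in\calM_p:u_0(\ol\Omega)\subset D\}$ is nonempty and positively invariant. The choice $D=\R^N$ gives the full phase space.

\begin{thm}\label{thm1}
For each $R>0$ there is $\eps(R)>0$ such that, for every invariant region $D$, the following assertions are equivalent.
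\begin{enumerate}
\item[(a)] There are $R,r>0$ such that all $u_0\in\calM_p(D)$ satisfy
\begin{equation}\label{crit}
\limsup_{t\to t^+(u_0)}|u(t,u_0)|_\infty\leq R,\qquad\limsup_{t\to t^+(u_0)}\osc_r\big(Pu(t,u_0)\big)\leq\eps(R).
\end{equation}
\item[(b)] The semiflow on $\calM_p(D)$ is global and has a global attractor $\calA$.
\item[(c)] Assertion \textup{(b)} holds, $\calA$ is compact in $C^\infty(\ol\Omega)$, and $\calA$ attracts the bounded subsets of $\calM_p(D)$ in the norm of $C^k(\ol\Omega)$ for every $k\in\N$.
\end{enumerate}
\end{thm}

The number $\eps(R)$ depends on the system, but not on $r$. Hence any common modulus of continuity can take the place of the H\"older bound. For constant $a$ the second condition in \eqref{crit} is void, and the sup-norm alone decides. Our second result shows that this is false in the quasilinear case, even for two components and symmetric $a$.

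\begin{thm}\label{thm2}
Let $n\geq2$, $N=2$ and $\alpha_{ij}=\delta_{ij}$. There is a smooth map $a:\R^2\to\R^{2\times2}$ with symmetric positive definite values, and with $a(\zeta)=\mathrm{id}$ for $|\zeta|\geq2$, such that the following holds on every smooth bounded domain $\Omega\subset\R^n$.
\begin{enumerate}
\item[(a)] For all smooth $f,g$ and each $x_0\in\Omega$ there is $u_0\in\calM_p\cap C^\infty(\ol\Omega)$ such that $T=t^+(u_0)$ is finite and $u=u(\cdot,u_0)$ is bounded on $[0,T)\times\ol\Omega$. Moreover,
$$|\nabla u(t,x)|\leq C\big(T-t+|x-x_0|^2\big)^{-1/2},\qquad\lim_{t\to T}\,(T-t)^{1/2}|\nabla u(t)|_\infty>0,$$
and $u(t,x_0)$ accumulates at every point of the unit circle as $t\to T$.
\item[(b)] If $f(\zeta)=-\zeta$ and $g=0$, then all $u_0\in\calM_p$ satisfy
\begin{equation}\label{diss}
|u(t,u_0)|_\infty\leq\max\big\{2,\,e^{-t}|u_0|_\infty\big\},\qquad 0\leq t<t^+(u_0).
\end{equation}
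Thus $D=\{|\zeta|\leq2\}$ is an invariant region for which the first condition in \eqref{crit} holds. Nevertheless the semiflow on $\calM_p(D)$ is not global, and there is no global attractor in $\calM_p(D)$ or in $\calM_p$.
\end{enumerate}
\end{thm}

By the De Giorgi--Nash theory, two is the least possible number of components. Bounded solutions of quasilinear systems that develop a discontinuity were found by Star\'a, John and Mal\'y \cite{SJM86,SJ95} for $n\geq3$, and by Mooney \cite{Moo17} for $n=2$ and $N=4$. These constructions work with general tensors $a_{ij}(u)$. In \cite[Section 5]{Moo18} Mooney notes that $N=3$ can be reached in the plane, and asks whether solutions are continuous if $n=N=2$, in particular for one complex equation. Proposition \ref{profile} below gives a negative answer. It provides a singular solution of $u_t=\dv(A(|u|^2)\nabla u)$, with smooth complex $A$ and $\rea A>0$, in every dimension $n\geq1$. For \textsl{linear} complex equations with rough coefficients, singular solutions are constructed in \cite{Moo18} for $n\geq2$, and by Auscher, Egert and Kosmala \cite{AEK26} for $n=1$.

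Let us indicate the proofs. For Theorem \ref{thm1} we freeze the coefficients at the length scale $1/|\nabla u|_\infty$. On this scale the divergence form makes $a(u)$ continuous in time, and maximal regularity bounds the H\"older seminorm of $\nabla u$. Interpolation with $\osc_r$ then shows that a large gradient must drop by a fixed factor. We conclude by a point selection of the kind known from doubling arguments \cite{PQS07}.

For Theorem \ref{thm2} we take the spiralling self-similar ansatz from \cite{Moo18}. To write the coefficients as functions of the solution one wants a profile with monotone modulus, and in the plane an increasing modulus is ruled out by the Liouville theorems of \cite{Moo17,Moo18}. We construct a radial profile whose modulus strictly \textsl{decreases}. As in \cite{AEK26}, the task is to connect an inner and an outer solution of an ordinary differential equation through the complex plane. We then carry the solution over to a bounded domain. Here we follow the familiar idea that self-similar blow-up is stable up to finite codimension, see e.g.\ \cite{CRS19}.

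Section 2 collects the linear theory and the properties of the semiflow. The gradient estimate is proved in Section 3, and Theorem \ref{thm1} in Section 4. Sections 5 and 6 contain the proof of Theorem \ref{thm2}, and Section 7 gives applications.

\textbf{Notation.} We omit the target space $\R^N$ from function spaces. The sup-norm is $|\cdot|_\infty$, the H\"older seminorm on $\ol\Omega$ is $[\cdot]_\beta$, and matrices carry the Euclidean norm. For $z=(t,x)$ we put $|z|_*=|t|^{1/2}+|x|$. The symbol $\lesssim$ denotes an inequality up to a constant factor. Results of \cite{Mey12} are numbered as in the arXiv version.

\section{Function spaces and the local semiflow}
With $L=\alpha_{ij}\partial_i\partial_j$, $\dc=\alpha_{ij}\nu_i\partial_j$ and $h=a^{-1}g$, the system becomes
\begin{equation}\label{nondiv}
u_t-a(u)Lu=\alpha_{ij}\,a'(u)[P\partial_iu]\,\partial_ju+f(u)\quad\text{in }\Omega,\qquad\dc u=h(u)\quad\text{on }\Gamma.
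\end{equation}
For a bounded interval $J$ we use the spaces
\begin{align*}
\E_1(J)&=W_p^1\big(J;L_p(\Omega)\big)\cap L_p\big(J;W_p^2(\Omega)\big),\\
\F(J)&=W_p^{1/2-1/2p}\big(J;L_p(\Gamma)\big)\cap L_p\big(J;W_p^{1-1/p}(\Gamma)\big).
\end{align*}
Their subspaces of functions vanishing at the initial time are ${}_0\E_1(J)$ and ${}_0\F(J)$. A \textsl{solution} on $\ol J$ is always understood to belong to $\E_1(J)$. Set $\beta=1-(n+2)/p\in(0,1)$. Then
\begin{equation}\label{emb}
\E_1(J)\hra C\big(\ol J;W_p^{2-2/p}(\Omega)\big)\hra C\big(\ol J;C^{1+\beta}(\ol\Omega)\big),
\end{equation}
and $\E_1(J)$ embeds into the parabolic H\"older space $C^{l/2,l}(\ol J\times\ol\Omega)$ for $1<l<1+\beta$; see \cite[Section II.3]{LSU68}.

Let $b$ be a continuous function on $\ol J\times\ol\Omega$ with values in $\{a(\zeta):|\zeta|\leq R\}$. By \eqref{ell} and \cite[Theorem 4.4]{Ama90}, the pair $(-bL,\dc)$ is normally elliptic and satisfies the Lopatinskii--Shapiro condition. We need two consequences.

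\textsl{Maximal regularity} (\cite{DHP07}, see also \cite[Lemma 3.1]{Mey12}). The map $w\mapsto(w_t-bLw,\dc w)$ is an isomorphism from ${}_0\E_1(J)$ onto $L_p(J\times\Omega)\times{}_0\F(J)$. This remains true if lower order terms with smooth coefficients are added to both components. Since inversion is continuous, for intervals of length one and constant $c\in\R^N$ with $|c|\leq R$ we get
\begin{equation}\label{mr}
|w|_{\E_1(J)}\leq C(R)\big(|w_t-a(c)Lw|_{L_p(J\times\Omega)}+|\dc w|_{\F(J)}\big),\qquad w\in{}_0\E_1(J).
\end{equation}

\textsl{Schauder estimates} (\cite{Sol65}, \cite[Section VII.10]{LSU68}). Let $l>1$ be a noninteger. If $b$ and $w_t-bLw$ are of class $C^{(l-1)/2,l-1}$, if $\dc w$ is of class $C^{l/2,l}$, and if $w\in\E_1(J)$ vanishes near the initial time, then $w\in C^{(l+1)/2,l+1}(\ol J\times\ol\Omega)$. Its norm is bounded in terms of these three norms, $l$, $R$ and $|J|$.

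The facts about the semiflow that we use are contained in Lemmas 3.2--3.4, Proposition 3.5 and the proof of Proposition 4.2 of \cite{Mey12}.

\begin{prop}[Meyries]\label{flow}
Problem \eqref{sys} generates a continuous local semiflow on $\calM_p$, and $u(\cdot,u_0)$ is the unique solution in $\E_1(0,\tau)$ for $\tau<t^+(u_0)$. Moreover:
\begin{enumerate}
\item[(a)] If the orbit of $u_0$ is bounded in $W_p^{2-2/p}(\Omega)$, then $t^+(u_0)=\infty$.
\item[(b)] Let $s\in(1+n/p,2-2/p]$ and $0<t<t^+(u_0)$. If $u_k\in\calM_p$ converges to $u_0\in\calM_p$ in $W_p^s(\Omega)$, then $t<t^+(u_k)$ for large $k$, and $u(t,u_k)\to u(t,u_0)$ in $W_p^{2-2/p}(\Omega)$.
\end{enumerate}
\end{prop}

\section{The gradient estimate}
Since $\Gamma$ is smooth, we can fix $\rho_0\in(0,1]$ such that for $\rho\leq\rho_0$ each point of $\ol\Omega$ lies in the closure of a ball of radius $\rho$ contained in $\Omega$. In this section constants may depend on the system, on $p$ and on a bound $R$ for $|u|$, but on nothing else.

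\begin{lem}\label{interp}
There is $C_0$ such that for $v\in C^{1+\beta}(\ol\Omega)$ and $0<\rho\leq\rho_0$ we have
$$|\nabla v|_\infty\leq C_0\big(\rho^{-1}\osc_\rho(v)+\rho^\beta[\nabla v]_\beta\big).$$
\end{lem}
\begin{proof}
Let $x_0$ lie in the closure of $B=B_\rho(x)\subset\Omega$, and let $B'=B_{\rho/2}(x+\rho e/2)$ for a unit vector $e$. On $B$ the function $v$ differs from its first order Taylor polynomial at $x_0$ by at most $(2\rho)^{1+\beta}[\nabla v]_\beta$. The mean values of this polynomial over $B'$ and $B$ differ by $\frac\rho2\partial_ev(x_0)$. Hence $\frac\rho2|\partial_ev(x_0)|\leq\osc_\rho(v)+2(2\rho)^{1+\beta}[\nabla v]_\beta$.
\end{proof}

The next lemma passes from a Lipschitz bound to a $C^{1+\beta}$-bound with the natural scaling. It gains a small factor if $Pu$ varies more slowly than $u$.

\begin{lem}\label{local}
Given $R>0$, there is $C_1$ with the following property. Let $\delta\in(0,1]$ and $0<\ell\leq\delta\rho_0$, and let $u$ be a solution on $I=[t_0-\ell^2/\delta,t_0]$ with
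$$|u|\leq R,\qquad|\nabla u|\leq1/\ell,\qquad|\nabla Pu|\leq\delta/\ell\qquad\text{on }I\times\ol\Omega.$$
Then $[\nabla u(t_0)]_\beta\leq C_1\delta^{\beta/2}\ell^{-1-\beta}$.
\end{lem}
\begin{proof}
\textbf{(I)} We first show that for $z,z'\in I\times\ol\Omega$
\begin{equation}\label{lip}
|u(z)-u(z')|\lesssim\ell^{-1}|z-z'|_*,\qquad|Pu(z)-Pu(z')|\lesssim\delta^{1/2}\ell^{-1}|z-z'|_*.
\end{equation}
Only differences in time need an argument. Let $x$ lie in the closure of a ball $B\subset\Omega$ of radius $\sigma\leq\rho_0$. Take $0\leq\varphi\in C_c^\infty(B)$ with $\int\varphi=1$ and $\int|\nabla\varphi|\lesssim1/\sigma$. Testing \eqref{sys} with $\varphi$ gives $|\frac{\mathrm d}{\mathrm dt}\int\varphi u|\lesssim(\sigma\ell)^{-1}$, and therefore
$$|Pu(t,x)-Pu(t',x)|\lesssim\ell^{-1}\big(\delta\sigma+|t-t'|/\sigma\big).$$
The choice $\sigma=(|t-t'|/\delta)^{1/2}\leq\ell/\delta\leq\rho_0$ yields the second estimate. The first follows in the same way with $\sigma=|t-t'|^{1/2}$.

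\textbf{(II)} Let $\rho=\theta\ell\delta^{-1/2}\leq1$, where $\theta\in(0,1]$ will be fixed below. Until then all constants are independent of $\theta$. Take $x_0\in\ol\Omega$, and put $c=u(t_0,x_0)$ and $Z=(t_0-\rho^2,t_0]\times(\ol\Omega\cap B_\rho(x_0))$. By \eqref{lip},
$$|u-c|\lesssim\rho/\ell,\qquad|a(u)-a(c)|\lesssim\theta\qquad\text{on }Z.$$
Fix $\eta_0\in C_c^\infty((-1,1)\times B_1(0))$ with $\eta_0=1$ for $|t|\leq1/4$, $|x|\leq1/2$. Set $\eta(t,x)=\eta_0((t-t_0)/\rho^2,(x-x_0)/\rho)$. The function $w=\eta(u-c)$, extended by zero, belongs to ${}_0\E_1(J)$ for $J=(t_0-1,t_0)$. By \eqref{nondiv} it satisfies
$$w_t-a(c)Lw=(a(u)-a(c))Lw+F,\qquad\dc w=H,$$
where
\begin{align*}
F&=\eta\big(\alpha_{ij}a'(u)[P\partial_iu]\partial_ju+f(u)\big)+\eta_t(u-c)-a(u)\big(2\alpha_{ij}\partial_i\eta\,\partial_ju+(L\eta)(u-c)\big),\\
H&=\eta\,h(u)+(\dc\eta)(u-c).
\end{align*}
Both functions vanish outside $Z$. Since $\delta\rho\leq\ell$ and $\rho,\ell\leq1$, we obtain from the assumptions and from \eqref{lip} that
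$$|F|\lesssim\frac1{\rho\ell},\qquad|H|\lesssim\frac1\ell,\qquad|H(z)-H(z')|\lesssim\frac{\min\{\rho,|z-z'|_*\}}{\rho\ell}.$$
The support of $H$ in $J\times\Gamma$ has measure $\lesssim\rho^{n+1}$. Using the Slobodetskii seminorms in time and on $\Gamma$, we infer
$$|H|_{\F(J)}^p\lesssim\frac{\rho^{n+1}}{(\rho\ell)^p}\Big(\rho^p+\int_0^\infty\frac{\min\{\rho,\tau^{1/2}\}^p}{\tau^{(p+1)/2}}\D\tau+\int_0^\infty\frac{\min\{\rho,\sigma\}^p}{\sigma^p}\D\sigma\Big)\lesssim\frac{\rho^{n+2}}{(\rho\ell)^p}.$$
The same bound holds for $|F|^p_{L_p(J\times\Omega)}$. Thus \eqref{mr} gives $|w|_{\E_1(J)}\lesssim\theta|w|_{\E_1(J)}+\ell^{-1}\rho^{-\beta}$. We now fix $\theta$ so small that the first term can be absorbed, and arrive at
\begin{equation}\label{west}
|\eta(u-c)|_{\E_1(J)}\lesssim\ell^{-1}\rho^{-\beta}.
\end{equation}
By \eqref{emb} this implies $|\nabla u(t_0,x)-\nabla u(t_0,x_0)|\lesssim\ell^{-1}\rho^{-\beta}|x-x_0|^\beta$ for $|x-x_0|\leq\rho/2$. For the remaining $x$ the same inequality follows from $|\nabla u|\leq1/\ell$. Inserting the value of $\rho$ finishes the proof.
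\end{proof}

\begin{prop}\label{grad}
For each $R>0$ there are $\eps_0(R),C>0$ with the following property. Let $r\in(0,1]$, and let $u$ be a solution on $[T_1,T_2]$ with $|u(t)|_\infty\leq R$ and $\osc_r(Pu(t))\leq\eps_0(R)$ for all $t\in[T_1,T_2]$. Then
$$|\nabla u(T_2)|_\infty\leq C\big((T_2-T_1)^{-1/2}+r^{-1}\big).$$
\end{prop}
\begin{proof}
\textbf{(I)} Choose, in this order, $K\geq1$ and $\delta,\kappa,\eps_0\in(0,1]$ such that
$$\frac{2C_0R}K\leq\frac18,\qquad C_0C_1K^\beta\delta^{\beta/2}\leq\frac18,\qquad C_0C_1\kappa^\beta\leq\frac\delta2,\qquad\frac{C_0\eps_0}\kappa\leq\frac\delta2.$$
Put $\ell_0=\min\{r,\delta\rho_0,\rho_0/K\}$. Suppose that $\ell\leq\ell_0$ and that $|\nabla u|\leq1/\ell$ on an interval $[t_0-2\ell^2/\delta,t_0]\subset[T_1,T_2]$. We claim that $|\nabla u(t_0)|_\infty\leq1/(4\ell)$.

Indeed, for $t\in[t_0-\ell^2/\delta,t_0]$, Lemma \ref{local} with $1$ in place of $\delta$ gives $[\nabla u(t)]_\beta\leq C_1\ell^{-1-\beta}$. Lemma \ref{interp} with $\rho=\kappa\ell$ then shows that
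$$|\nabla Pu(t)|_\infty\leq C_0\big(\eps_0/\kappa+C_1\kappa^\beta\big)\ell^{-1}\leq\delta/\ell.$$
So Lemma \ref{local} applies at $t_0$ with the chosen $\delta$. We combine it with Lemma \ref{interp} for $\rho=K\ell$ and the trivial bound $\osc_\rho(u(t_0))\leq2R$, to get
$$|\nabla u(t_0)|_\infty\leq C_0\big(2R/K+C_1K^\beta\delta^{\beta/2}\big)\ell^{-1}\leq1/(4\ell).$$

\textbf{(II)} The function $(t-T_1)^{1/2}|\nabla u(t)|_\infty$ attains its maximum $S$ over $[T_1,T_2]$ at some $t_0$. We may assume $S>0$, and define $\ell$ by $|\nabla u(t_0)|_\infty=1/(2\ell)$. Then $|\nabla u|\leq1/\ell$ on $[t_0-\frac34(t_0-T_1),t_0]$. The conclusion of Step I fails, so that $\ell>\ell_0$ or $2\ell^2/\delta>\frac34(t_0-T_1)$. In both cases
$$S=\frac{(t_0-T_1)^{1/2}}{2\ell}\leq\delta^{-1/2}+\frac{(T_2-T_1)^{1/2}}{2\ell_0}.$$
Since $|\nabla u(T_2)|_\infty\leq(T_2-T_1)^{-1/2}S$ and $1/\ell_0\lesssim1/r$, the assertion follows.
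\end{proof}

\section{Attractors in $C^\infty$}
By a global attractor in $\calM_p(D)$ we mean a nonempty compact set $\calA\subset\calM_p(D)$ with $u(t,\calA)=\calA$ for $t\geq0$, such that for every bounded set $M\subset\calM_p(D)$
$$\sup_{u_0\in M}\;\inf_{w\in\calA}|u(t,u_0)-w|_{W_p^{2-2/p}(\Omega)}\to0\qquad\text{as }t\to\infty.$$
Attraction in $C^k(\ol\Omega)$ means that this holds with the $C^k$-norm.

\begin{lem}\label{high}
Let $u$ be a solution on $[t_0-\tau,t_0]$ with $|u|,|\nabla u|\leq R$. Then $u(t_0)\in C^\infty(\ol\Omega)$, and $|u(t_0)|_{C^k(\ol\Omega)}\leq C(k,R,\tau)$ for each $k\in\N$.
\end{lem}
\begin{proof}
We use \eqref{west} with $\delta=1$ and $\ell=\min\{1/R,\rho_0,\tau^{1/2}\}$, and cover $\ol\Omega$ by finitely many balls of radius $\rho/2$. This bounds $u$ in $\E_1(t_0-\rho^2/4,t_0)$, hence in $C^{l/2,l}$ for some $l\in(1,2)$.

Suppose that $u$ is bounded in $C^{l/2,l}([t_0-\tau',t_0]\times\ol\Omega)$ for a noninteger $l>1$. Let $\chi=\chi(t)$ be smooth, zero near $t_0-\tau'$ and equal to one on $[t_0-\tau'/2,t_0]$. By \eqref{nondiv}, $(\partial_t-a(u)L)(\chi u)$ is bounded in $C^{(l-1)/2,l-1}$, and $\dc(\chi u)=\chi h(u)$ is bounded in $C^{l/2,l}$. The Schauder estimates bound $u$ in $C^{(l+1)/2,l+1}$ on $[t_0-\tau'/2,t_0]\times\ol\Omega$. The lemma follows by induction.
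\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We set $\eps(R)=\frac12\eps_0(R+1)$.

\textbf{(I)} Assume (a). As $\osc_r$ is nondecreasing in $r$, we may suppose that $r\leq1$. For $u_0\in\calM_p(D)$ there is $T_1<t^+(u_0)$ such that Proposition \ref{grad} applies, with $R+1$, for all $T_2\in(T_1,t^+(u_0))$. Hence the orbit is bounded in $C^1(\ol\Omega)$. By Lemma \ref{high} it is bounded in $C^2(\ol\Omega)$ away from $t=0$, and Proposition \ref{flow}(a) gives $t^+(u_0)=\infty$. The same two estimates bound $|u(t,u_0)|_{C^2(\ol\Omega)}$ for $t\geq T_1+2$ by a constant that is independent of $u_0$. So the semiflow on the complete metric space $\calM_p(D)$ is point dissipative.

A bounded sequence in $\calM_p(D)$ has a subsequence that converges weakly in $W_p^{2-2/p}(\Omega)$, and strongly in $W_p^s(\Omega)\hra C^1(\ol\Omega)$ for $s\in(1+n/p,2-2/p)$. The limit belongs to $\calM_p(D)$. Proposition \ref{flow}(b) thus shows that $u(t,\cdot)$ maps bounded sets to relatively compact sets for $t>0$. A compact and point dissipative semiflow has a global attractor \cite[Corollary 1.1.6]{CD00}. This proves (b).

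\textbf{(II)} Assume (b). Being invariant and bounded in $C^1(\ol\Omega)$, the set $\calA$ is bounded in every $C^k(\ol\Omega)$ by Lemma \ref{high}. It is closed, and therefore compact in $C^\infty(\ol\Omega)$. If $M\subset\calM_p(D)$ is bounded, then for large $t$ the sets $u(t,M)$ lie in a fixed ball of $C^1(\ol\Omega)$. By Lemma \ref{high} they eventually lie in a fixed ball of $C^{k+1}(\ol\Omega)$. Now (c) follows from
$$|v-w|_{C^k(\ol\Omega)}\lesssim|v-w|_\infty^{1/(k+1)}|v-w|_{C^{k+1}(\ol\Omega)}^{k/(k+1)},\qquad v\in u(t,M),\quad w\in\calA.$$

\textbf{(III)} If (c) holds, there is $R$ such that each solution in $\calM_p(D)$ eventually satisfies $|u|,|\nabla u|\leq R$. Since $\osc_r(Pv)\leq2r|\nabla v|_\infty$, we obtain (a) with $r=\eps(R)/(2R)$.
\end{proof}

\section{A self-similar singular solution}
From now on until the end of Section 6 we take $N=2$ and $\alpha_{ij}=\delta_{ij}$, and we identify $\R^2$ with $\C$. In this section $n=1$ is allowed as well. We put $\omega=n/10$.

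\begin{prop}\label{profile}
Let $n\geq1$. There are a smooth map $a:\R^2\to\R^{2\times2}$ with symmetric positive definite values and $a(\zeta)=\mathrm{id}$ for $|\zeta|\geq2$, and a smooth function $u_*:((-\infty,0]\times\R^n)\setminus\{(0,0)\}\to\C$, such that
$$\partial_tu_*=\dv\big(a(u_*)\nabla u_*\big),\qquad0<|u_*|\leq1,\qquad u_*(t,0)=|t|^{i\omega},$$
and $u_*(\lambda^2t,\lambda x)=\lambda^{2i\omega}u_*(t,x)$ for $\lambda>0$. The same function solves $\partial_tu_*=\dv(A(|u_*|^2)\nabla u_*)$ for a smooth bounded $A:\R\to\C$ with $\inf\rea A>0$.
\end{prop}

The ansatz is $u_*=|t|^{i\omega}U(|x|^2/|t|)$. We will express both $U$ and the coefficient through a single complex function $\xi$. Monotonicity of $|U|$ and ellipticity then correspond to the two inequalities that define the open convex cones
$$\calC(\xi)=\Big\{e\in\C\;:\;\rea\frac e\xi<0<\rea\frac e{\xi-1}\Big\},\qquad\xi\in\C\setminus\{0,1\}.$$

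\begin{lem}\label{curve}
Let $\xi_0=n/(n+2i\omega)=(25-5i)/26$. There are $c>0$ and a smooth function $\xi:[0,\infty)\to\C\setminus\{0,1\}$ with $\xi(0)=\xi_0$ and $\xi(s)=(1-ic/s)^{-1}$ for large $s$, such that the smooth function
$$\Pi(s)=2\xi'(s)+\frac{n\xi(s)}{\xi_0}\cdot\frac{\xi(s)-\xi_0}s$$
satisfies $\Pi(s)\in\calC(\xi(s))$ for all $s\geq0$.
\end{lem}
\begin{proof}
\textbf{(I)} We first find a curve whose tangent lies in the cones. Define a continuous function $y$ on $[\frac1{52},\frac{25}{26}]$ by
$$y(x)=\begin{cases}\sqrt{x(1-x)},&x\leq\frac1{26},\\[2pt] \frac5{26},&\frac1{26}\leq x\leq\frac8{26},\\[2pt] \frac12-x,&\frac8{26}\leq x\leq\frac{18}{26},\\[2pt] -\frac5{26},&\frac{18}{26}\leq x.\end{cases}$$
On the four pieces $yy'$ equals $\frac12-x$, $0$, $x-\frac12$ and $0$, respectively. So on each closed piece
\begin{equation}\label{slope}
-x<yy'<1-x.
\end{equation}
This condition is open, and convex in $y'$. It is therefore preserved if we smooth $y$ in small neighbourhoods of the three corners. Having done so, we set $\Xi(\sigma)=x+iy(x)$ with $x=\frac{25}{26}-\sigma$, for $0\leq\sigma\leq\sigma_1=\frac{49}{52}$. Then $\Xi(0)=\xi_0$. Since $\rea(\Xi'\,\ol\Xi)=-x-yy'$ and $\rea(\Xi'(\ol\Xi-1))=1-x-yy'$, condition \eqref{slope} says that $\Xi'\in\calC(\Xi)$ on $[0,\sigma_1]$.

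\textbf{(II)} Next we run through this curve sufficiently fast. The function
$$G(\sigma)=\frac{n\Xi(\sigma)}{\xi_0}\cdot\frac{\Xi(\sigma)-\xi_0}\sigma$$
is smooth, with $G(0)=n\Xi'(0)$. Hence $G\in\calC(\Xi)$ on some interval $[0,\sigma_0]$ with $0<\sigma_0<\sigma_1$. By compactness there is an integer $k\geq2$ such that $\Xi'+\lambda G\in\calC(\Xi)$ on $[0,\sigma_1]$ for all $\lambda\in[0,1/k]$. Let $\sigma(s)=\sigma_0s/2+s^k$, define $s_1\in(0,1)$ by $\sigma(s_1)=\sigma_1$, and put $\xi(s)=\Xi(\sigma(s))$ on $[0,s_1]$. Then
$$\Pi=2\sigma'\,\Xi'(\sigma)+\frac\sigma s\,G(\sigma).$$
Where $\sigma\leq\sigma_0$, both summands lie in $\calC(\xi)$, also at $s=0$. Where $\sigma\geq\sigma_0$ we have $s^k\geq\sigma/2$, and thus $\sigma/(2s\sigma')\leq1/k$. In both cases $\Pi\in\calC(\xi)$.

\textbf{(III)} Near $s_1$ the point $\xi$ lies on the arc $y=\sqrt{x(1-x)}$. This means that $\xi=(1-iq)^{-1}$ with $q=\sqrt{(1-x)/x}>0$, and $q'>0$ there. We extend $q$ to a smooth positive function on $[s_1,\infty)$ with $sq'>-\omega$, and with $q=c/s$ for large $s$. To do so, let $sq'/q$ pass to a small negative constant, keep this value until $q<\omega$, and then lower it to $-1$. For $\xi=(1-iq)^{-1}$ we have $\xi-1=iq\xi$, and we compute
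\begin{equation}\label{tail}
\frac\Pi\xi=\frac{iQ}{s(1-iq)},\qquad\frac\Pi{\xi-1}=\frac Q{sq(1-iq)},\qquad\text{where }Q=2\omega+nq+2sq'>0.
\end{equation}
The real part of the first quotient is negative and that of the second is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
\textbf{(I)} With $\xi$ and $\Pi$ from Lemma \ref{curve} we define on $[0,\infty)$
$$W=\frac\Pi{2\xi},\qquad b=\frac{\xi-1}{2\Pi},\qquad U(s)=\exp\int_0^sW,\qquad\Psi=\frac U{(n+2i\omega)\xi}.$$
The cone condition states that $\rea W<0$ and $\rea b>0$. The definition of $\Pi$ gives $2sW=2s\xi'/\xi+(n+2i\omega)\xi-n$, so that
$$n\Psi+2s\Psi'=\big(n+2sW-2s\xi'/\xi\big)\Psi=U.$$
For $\tau=-t>0$ and $s=|x|^2/\tau$ let $u_*=\tau^{i\omega}U(s)$ and $\psi=\tau^{i\omega}\Psi(s)$. Then $u_*=\dv(x\psi)$ and $\nabla u_*=2x\tau^{-1}Wu_*$. Moreover,
$$\psi_t=\tau^{i\omega-1}(s\Psi'-i\omega\Psi)=\frac{\tau^{i\omega-1}}2\big(U-(n+2i\omega)\Psi\big)=\frac{\xi-1}{2\tau\xi}\,u_*=\frac{2bW}\tau\,u_*.$$
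Consequently $x\psi_t=b(s)\nabla u_*$, and taking the divergence we find
\begin{equation}\label{lin}
\partial_tu_*=\dv\big(b(s)\nabla u_*\big).
\end{equation}

\textbf{(II)} For large $s$ we have $q=c/s$ and $Q=2\omega+(n-2)c/s$. By \eqref{tail}, $b$ is then a smooth function of $1/s$ up to $1/s=0$, where it equals $c/(4\omega)>0$. Likewise
$$W(s)=\frac{i\omega}s+\frac{W_1(1/s)}{s^2},\qquad W_1\text{ smooth near }0,\qquad\rea W_1(0)=-c\omega.$$
It follows that $U(s)=s^{i\omega}\wt U(1/s)$ for large $s$, where $\wt U$ is smooth and nonzero near $0$ and $(\log|\wt U|)'(0)=c\omega\neq0$. In particular, $u_*=|x|^{2i\omega}\wt U(\tau/|x|^2)$ is smooth up to $t=0$ for $x\neq0$.

Regard $[0,\infty]$ as a compact manifold with boundary, with the chart $1/s$ at infinity. We have shown that $b$ and $W/|W|$ are smooth on $[0,\infty]$, that $\rea b>0$ there, and that $s\mapsto|U(s)|$ is a diffeomorphism from $[0,\infty]$ onto $[r_0,1]$, where $r_0=|\wt U(0)|>0$. Denote its inverse by $s(\cdot)$.

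\textbf{(III)} For $r_0\leq|\zeta|\leq1$ we evaluate $b=b_1+ib_2$ and $W$ at $s(|\zeta|)$. We put $A(|\zeta|^2)=b$ and $e(\zeta)=\zeta W/|\zeta W|$. Let $a(\zeta)$ be the real linear map whose matrix in the orthonormal basis $e(\zeta),ie(\zeta)$ is
$$\begin{pmatrix}b_1&b_2\\b_2&(1+b_2^2)/b_1\end{pmatrix}.$$
It is symmetric and positive definite, depends smoothly on $\zeta$, and satisfies $a(\zeta)e(\zeta)=b\,e(\zeta)$. Each $\partial_ju_*$ is a real multiple of $e(u_*)$. Hence $a(u_*)\nabla u_*=A(|u_*|^2)\nabla u_*=b(s)\nabla u_*$, and \eqref{lin} turns into the two asserted equations. Finally we extend $a$, with symmetric values, and $A$ smoothly to small neighbourhoods of their compact domains, where positivity persists. By means of cut-off functions we form convex combinations with $\mathrm{id}$ and $1$, respectively.
\end{proof}

\section{Blow-up on bounded domains}
Let $n\geq2$ again, and let $a$ and $u_*$ be as in Proposition \ref{profile}. We put $J=(-1,0)$, $\Lambda=e^{\pi/\omega}$ and $d(t,x)=(|t|+|x|^2)^{1/2}$. The scaling property of $u_*$ implies
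\begin{equation}\label{scal}
u_*(\Lambda^{-2}t,\Lambda^{-1}x)=u_*(t,x),\qquad|\partial_t^j\nabla^ku_*|\leq C_{jk}\,d^{-2j-k}.
\end{equation}
The linearization of the equation at $u_*$ is
$$\calL V=V_t-\partial_k\big(a(u_*)\partial_kV+a'(u_*)[V]\,\partial_ku_*\big).$$
We look for corrections of $u_*$ that are of size $d^\gamma$ with some $\gamma\in(0,1)$. For $G=\R^n$ or $G=\Omega$, let $Y(G)$ be the space of functions on $J\times G$ with finite norm
$$|F|_Y=\sum_{q\in\{2,p\}}\big|d^{2-\gamma-(n+2)/q}F\big|_{L_q(J\times G)}.$$
Let $X(G)$ be the Banach space of all $v$ with $v|_{t=-1}=0$ and
$$|v|_X=\big|\langle v\rangle\big|_Y<\infty,\qquad\text{where }\langle v\rangle=|v_t|+|\nabla^2v|+d^{-1}|\nabla v|+d^{-2}|v|.$$

On $[-1,t]\times\R^n$ with $t<0$ the operator $\calL$ is strongly parabolic with bounded smooth coefficients, and this is not affected by conjugation with a power of $1+|x|^2$. So its initial value problem is well-posed there, with the usual energy estimates, in every polynomially weighted $L_2$-space. The next lemma controls these solutions up to $t=0$.

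\begin{lem}\label{fred}
There are $\gamma\in(0,1)$ and a closed subspace $Y_*\subset Y(\R^n)$ of finite codimension such that for $F\in Y_*$ the solution of $\calL V=F$, $V|_{t=-1}=0$, belongs to $X(\R^n)$ and satisfies $|V|_X\lesssim|F|_Y$.
\end{lem}
\begin{proof}
\textbf{(I)} We start with an energy inequality for $\calL V=F$, with arbitrary initial values. Write $\|V\|_{m,t}=|d(t,\cdot)^{-m}V(t)|_{L_2(\R^n)}$. For $m>0$ and $K\geq1$ let $\vartheta=|t|/d^2\in[0,1]$ and $\phi=d^{-2m}e^{K\vartheta}$. Then
$$\phi_t=\big(m-K(1-\vartheta)\big)d^{-2}\phi,\qquad|\nabla\phi|\leq2(m+K\vartheta)d^{-1}\phi.$$
We test the equation with $\phi V$ and use the positivity of $a$, the bound $|\nabla u_*|\lesssim1/d$ and Young's inequality. With $C$ independent of $m$ and $K$, this gives
$$\frac{\mathrm d}{\mathrm dt}\int\phi|V|^2\leq\int\Big[m-K(1-\vartheta)+C\big(1+(m+K\vartheta)^2\big)\Big]\frac{\phi|V|^2}{d^2}+\int\phi\,d^2|F|^2.$$
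If $K=K(m)$ is large, the square bracket is at most $-1$ where $\vartheta\leq1/K$. Elsewhere it is bounded. Hence, with a constant that depends on $m$ but not on $t\in J$,
\begin{equation}\label{energy}
\|V\|_{m,t}^2+\int_{-1}^t\|V\|_{m+1,\tau}^2\D\tau\lesssim\|V\|_{m,-1}^2+\int_{-1}^t\|F\|_{m-1,\tau}^2\D\tau+\int_{-1}^t\int_{\{d^2\leq K|\tau|\}}\frac{|V|^2}{d^{2m+2}}\D x\D\tau.
\end{equation}

\textbf{(II)} Let $m=1+n/2$, $\calH=L_2(\R^n,(1+|x|^2)^{-m}\mathrm dx)$ and $t_j=-\Lambda^{-2j}$. For $v\in\calH$ let $V$ solve $\calL V=0$ with $V(-1)=v$, and define the bounded operator $M$ on $\calH$ by $Mv=V(t_1,\Lambda^{-1}\cdot)$. By \eqref{scal} we have $M^jv=V(t_j,\Lambda^{-j}\cdot)$, and a change of variables gives $|M^jv|_\calH=\Lambda^{-j}\|V\|_{m,t_j}$. So \eqref{energy} yields
$$|M^jv|_\calH\leq C\Lambda^{-j}|v|_\calH+C_j|V|_{L_2((-1,t_j)\times B_{\sqrt K}(0))},$$
with $C$ independent of $j$. By the Aubin--Lions lemma, the map from $v$ to $V$ is compact into the $L_2$-space on the right. The last term is thus at most $\Lambda^{-j}|v|_\calH$ on a closed subspace of finite codimension, and $M^j$ lies within distance $(C+1)\Lambda^{-j}$ of an operator of finite rank.

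It follows that the essential spectral radius of the complexification of $M$ is at most $\Lambda^{-1}$. Its spectrum in $\{|z|>\Lambda^{-1}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. We choose $\gamma\in(0,1)$ such that $S=\Lambda^\gamma M$ has no spectrum on the unit circle. Let $\pi_s$ and $\pi_u$ be the spectral projections of $S$ for the interior and the exterior of this circle. They are real, and $\pi_u$ has finite rank.

\textbf{(III)} Put $\mu=\gamma+n/2$, so that $|d^{1-\mu}F|_{L_2}\leq|F|_Y$. Let $\calL V=F\in Y(\R^n)$ and $V(-1)=0$. For $j\geq0$ and $t\in[-1,t_1]$ we set
$$V_j(t,x)=\Lambda^{\gamma j}V(\Lambda^{-2j}t,\Lambda^{-j}x),\qquad F_j(t,x)=\Lambda^{(\gamma-2)j}F(\Lambda^{-2j}t,\Lambda^{-j}x).$$
Then $\calL V_j=F_j$. The numbers $c_j=|d^{1-\mu}F_j|_{L_2((-1,t_1)\times\R^n)}$ satisfy $\sum_jc_j^2=|d^{1-\mu}F|_{L_2}^2$. For $v_j=V_j(-1)$, well-posedness in $\calH$ on the fixed interval $[-1,t_1]$ gives
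$$v_0=0,\qquad v_{j+1}=Sv_j+e_j,\qquad|e_j|_\calH\lesssim c_j,\qquad\sup_{t\in[-1,t_1]}|V_j(t)|_\calH\lesssim|v_j|_\calH+c_j,$$
where $e_j$ depends linearly on $F$. We define $Y_*$ as the kernel of the bounded finite rank operator $F\mapsto\sum_{k\geq0}S^{-k-1}\pi_ue_k$, with $S$ inverted on the range of $\pi_u$. For $F\in Y_*$ we have
$$v_j=\sum_{k<j}S^{j-1-k}\pi_se_k-\sum_{k\geq j}S^{j-1-k}\pi_ue_k.$$
The operator norms in both sums decay exponentially in $|j-k|$, so that $\sum_j|v_j|_\calH^2\lesssim\sum_jc_j^2$.

Now we apply \eqref{energy} with $\mu$ in place of $m$. After rescaling each interval $(t_j,t_{j+1})$, the last term there is at most
$$\sum_{j\geq0}\int_{-1}^{t_1}\int_{\{d^2\leq K|\tau|\}}\frac{|V_j|^2}{d^{2\mu+2}}\D x\D\tau\lesssim\sum_{j\geq0}\big(|v_j|_\calH^2+c_j^2\big)\lesssim|F|_Y^2.$$
Letting $t\to0$ we conclude that $|d^{-1-\mu}V|_{L_2(J\times\R^n)}\lesssim|F|_Y$.

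\textbf{(IV)} Extend $V$ and $F$ by zero to $t<-1$. For $\tau\leq0$ and $y\in\R^n$ with $\rho=d(\tau,y)>0$ consider the cylinders
\begin{equation}\label{cyl}
Z=(\tau-\rho^2/16,\tau)\times B_{\rho/4}(y),\qquad Z'=(\tau-\rho^2/4,\tau)\times B_{\rho/2}(y).
\end{equation}
On $Z'$ the function $d$ is comparable to $\rho$. By \eqref{scal}, after rescaling $Z'$ to unit size the coefficients of $\calL$ and their derivatives are bounded independently of $(\tau,y)$. The interior $L_q$-estimates for parabolic systems (see \cite{Sol65} and \cite[Section VII.10]{LSU68}) therefore give, for $q\in\{2,p\}$,
$$\big|d^{2-\gamma-(n+2)/q}\langle V\rangle\big|_{L_q(Z)}\lesssim\big|d^{2-\gamma-(n+2)/q}F\big|_{L_q(Z')}+\big|d^{-1-\mu}V\big|_{L_2(Z')}.$$
Cover $\{1\leq d\leq2,\ t<0\}$ by finitely many cylinders $Z$ and take all their dyadic parabolic dilates. This is a cover of $\{t<0\}$ for which the $Z'$ have bounded overlap. Summing the $q$-th powers and using $\ell_2\hra\ell_q$, we obtain $|V|_X\lesssim|F|_Y$.
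\end{proof}

The finitely many obstructions in this lemma do no harm. We will compensate them by source terms which are switched off before the singular time.

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $x_0=0$. We take $\gamma$ from Lemma \ref{fred}, and write $X=X(\Omega)$ and $Y=Y(\Omega)$. Then
\begin{equation}\label{xemb}
|v|+d\,|\nabla v|\lesssim d^\gamma|v|_X\qquad\text{on }J\times\ol\Omega,\quad v\in X.
\end{equation}
Near $(0,0)$ this is the embedding \eqref{emb}, rescaled to the cylinders $Z$ in \eqref{cyl}. Away from $(0,0)$ it follows from \eqref{emb} after a cut-off.

\textbf{(I)} Choose $\varphi\in\calM_p\cap C^\infty(\ol\Omega)$, for instance with $\varphi=0$ and $\partial_\nu\varphi=h(0)$ on $\Gamma$. If $g=0$ we take $\varphi=0$. Let $\ol{B_{6\sigma}(0)}\subset\Omega$. For $k=1,\dots,5$ let $\chi_k\in C_c^\infty(B_{(k+1)\sigma}(0))$ satisfy $0\leq\chi_k\leq1$ and $\chi_k=1$ on $B_{k\sigma}(0)$. Our approximate solution is $\bar u=\chi_5u_*+(1-\chi_5)\varphi$. We put
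$$\calG(u)=u_t-\dv(a(u)\nabla u)-f(u),\qquad\calB(u)=\partial_\nu u-h(u),\qquad\calN(v)=\big(\calG(\bar u+v),\calB(\bar u+v)\big).$$
Then $\calN(0)=(E,0)$, where $E=-f(u_*)$ for $|x|<5\sigma$. Hence $E$ is bounded on $J\times\Omega$, and $E\in Y$ because $\gamma<2$.

For $v,w\in X$ with $|v|_X\leq1$, the product rule, \eqref{scal} and \eqref{xemb} give the pointwise bounds
$$|\calG'(\bar u)w|\lesssim\langle w\rangle,\qquad\big|\big(\calG'(\bar u+v)-\calG'(\bar u)\big)w\big|\lesssim\big(|v|+d|\nabla v|\big)\langle w\rangle+|w|\langle v\rangle.$$
The $Y$-norm of the last expression is $\lesssim|v|_X|w|_X$. Further, $\calB(\bar u+v)=\calB(\varphi+(1-\chi_1)v)$, the map $v\mapsto(1-\chi_1)v$ is bounded from $X$ to ${}_0\E_1(J)$, and $\calB\in C^1(\E_1(J),\F(J))$ by \cite[Lemma 2.3]{Mey12}. So $\calN$ maps the unit ball of $X$ into $Y\times{}_0\F(J)$ and is strictly differentiable at $0$.

\textbf{(II)} We show that the range $\calR$ of $\calN'(0)$ has finite codimension. The pairs $(F,H)\in Y\times{}_0\F(J)$ with $\chi_3F\in Y_*$ form a closed subspace of finite codimension. For such a pair let $V_1\in X(\R^n)$ solve $\calL V_1=\chi_3F$. The function $\wt u=(1-\chi_1)\bar u$ is smooth on $\ol J\times\ol\Omega$. By maximal regularity there is thus a unique $V_2\in{}_0\E_1(J)$ with
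$$\calG'(\wt u)V_2=(1-\chi_3)F,\qquad\calB'(\wt u)V_2=H.$$
Set $v=\chi_4V_1+(1-\chi_2)V_2\in X$. We have $\bar u=u_*$ near the support of $\chi_4$, and $\bar u=\wt u$ near that of $1-\chi_2$. Therefore
$$\calN'(0)v=\big(F+\calK(F,H),\,H\big),\qquad\calK(F,H)=[\calL,\chi_4]V_1-[\calG'(\wt u),\chi_2]V_2-\chi_4f'(u_*)V_1.$$
The operator $\calK$ is compact into $Y$. Indeed, it contains only $V_1$, $V_2$ and their first spatial derivatives, so that its restriction to $\{d>\eta\}$ is compact for each $\eta>0$. For small $\eta$ only the last term is present on $\{d\leq\eta\}$, and its $Y$-norm on this set is $\lesssim\eta^2|V_1|_X$. A compact perturbation of the inclusion of a closed subspace of finite codimension is a Fredholm operator. Hence $\calR$ has finite codimension and is closed.

Taking $F=0$ above, we also see that $\calR+(Y\times\{0\})$ is the whole space $Y\times{}_0\F(J)$. The functions that vanish for all $t$ near $0$ are dense in $Y$. So there is a finite-dimensional space $Y_0$ of such functions with
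$$\calR+(Y_0\times\{0\})=Y\times{}_0\F(J).$$

\textbf{(III)} The map $(v,z)\mapsto\calN(v)-(z,0)$, defined near the origin of $X\times Y_0$, is strictly differentiable at the origin with surjective derivative. By Graves' theorem \cite{Gra50} it maps each neighbourhood of the origin onto a neighbourhood of $(E,0)$. As $T\to0$ we have $1_{\{t<-T\}}E\to E$ in $Y$. Hence for all small $T>0$ there are $z\in Y_0$ and $v\in X$ with $|v|\leq1$ and
$$\calN(v)=\big(z+1_{\{t<-T\}}E,\,0\big).$$
We take $T$ so small that all elements of $Y_0$ vanish for $t>-T$. Then $u=\bar u+v$ is a solution on $[-T,t]$ for every $t\in(-T,0)$. By Lemma \ref{high} we may decrease $T$ so that $u_0=u(-T)\in\calM_p$ is smooth.

From \eqref{scal} and \eqref{xemb} we see that $u$ is bounded, that $|\nabla u|\lesssim1/d$, and that $u(t,0)-|t|^{i\omega}\to0$ as $t\to0$. Since $|t|^{1/2}|\nabla v(t)|_\infty\lesssim|t|^{\gamma/2}$, we also have
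$$\lim_{t\to0}|t|^{1/2}|\nabla u(t)|_\infty=\max_{x\in\R^n}|\nabla u_*(-1,x)|>0.$$
By uniqueness $u(\cdot-T)$ is the maximal solution with initial value $u_0$, and $t^+(u_0)=T$. This proves (a). Note that $|u|\leq2$ if $\varphi=0$.

\textbf{(IV)} Let $f(\zeta)=-\zeta$ and $g=0$. In view of the last remark, it remains to prove \eqref{diss}. Denote its right-hand side by $\varrho(t)$, so that $\varrho\geq2$ and $\varrho'\geq-\varrho$. For a unit vector $e\in\R^2$ let $w=(e\cdot u-\varrho)_+$. Then $w(0)=0$, and $a(u)=\mathrm{id}$ where $w>0$. Testing \eqref{sys} with $we$ gives
$$\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega w^2=-\int_\Omega|\nabla w|^2-\int_\Omega(e\cdot u+\varrho')\,w\leq0.$$
Hence $w=0$ for every $e$, which is \eqref{diss}.
\end{proof}

\begin{rem}
The symmetry of $a$ was not used in this section, so that the same conclusions hold for the complex scalar coefficient $A(|u|^2)$ constructed in Section 5. Since $\varphi$ may be large and $T$ small, a solution can blow up before it enters the ball in \eqref{diss}. This is why we verify the first condition in \eqref{crit} on $\calM_p(D)$ and not on $\calM_p$. We do not know whether the attractor can also fail to exist when all solutions are global and a ball in the sup-norm is absorbing.
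\end{rem}

\section{Applications}
We return to general systems \eqref{sys} and list some bounds that imply \eqref{crit}. None of them assumes H\"older continuity.

\begin{cor}\label{cor}
Let $D$ be an invariant region. Suppose that there is $R$ such that each solution in $\calM_p(D)$ satisfies $|u(t)|_\infty\leq R$ for $t$ close to $t^+(u_0)$. Assume in addition one of the following conditions, where the bounds are required for the same $t$, with $m$ and $\Phi$ independent of $u_0$.
\begin{enumerate}
\item[(i)] The matrix $a$ is constant.
\item[(ii)] $|Pu(t,x)-Pu(t,y)|\leq m(|x-y|)$ for $x,y\in\Omega$, where $m(s)\to0$ as $s\to0$.
\item[(iii)] $\int_\Omega\Phi(|\nabla Pu(t)|^n)\D x\leq R$, where $\Phi\geq0$ is continuous and $\Phi(s)/s\to\infty$ as $s\to\infty$.
\end{enumerate}
Then there is a global attractor in $\calM_p(D)$, and it attracts bounded sets in every $C^k(\ol\Omega)$.
\end{cor}
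\begin{proof}
In case (i) we take $P=0$ in Theorem \ref{thm1}. In case (ii) we have $\osc_r(Pu(t))\leq\sup_{0<s\leq2r}m(s)$. In case (iii), Poincar\'e's inequality gives for every $K>0$ that is large enough
$$\osc_r(Pu(t))^n\lesssim\sup_B\int_B|\nabla Pu(t)|^n\D x\lesssim Kr^n+R\sup_{s\geq K}\frac s{\Phi(s)},$$
where $B$ runs through the balls in $\Omega$ of radius at most $r$. We choose first $K$ large and then $r$ small.
\end{proof}

The exponent $n$ in (iii) is the natural one, since the singular solution of Theorem \ref{thm2} stays bounded in $W_q^1(\Omega)$ for every $q<n$.

Finally we consider two of the models in \cite[Section 5]{Mey12}, with smooth nonlinearities and under the assumptions listed there. The first is the system $u_t-\Delta u=f(u)$, $\partial_\nu u=g(u)$, with the dissipativity conditions of \cite{COPR97}. These provide an absorbing ball in the sup-norm, and Corollary \ref{cor}(i) applies with $D=\R^N$. The second is the chemotaxis model with volume-filling effect and maximal cell density $U_M$. By \cite{Wrz04} it has an attractor in the $W_p^1$-norm for data with values in $D=[0,U_M]\times[0,\infty)$, and Corollary \ref{cor}(ii) applies. In both cases the convergence in $W_p^{2-2/p}(\Omega)$ obtained in \cite[Theorems 5.1 and 5.2]{Mey12} takes place in $C^k(\ol\Omega)$ for every $k$.

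\end{document}
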